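# A short proof of Penrose's connectivity theorem for soft random geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place $n$ uniform random points in $[0,1]^d$, $d\ge2$, and join each pair $x,y$ independently with probability $\phi(x-y)$. Penrose proved, uniformly over large classes of functions $\phi$, that the number of isolated vertices is approximately Poisson and that isolated vertices are asymptotically the only obstacle to connectivity. We give a short elementary proof of both statements, based on two lemmas. The proof also removes two of Penrose's hypotheses: $\phi$ need not have bounded support, and it need not be radial or monotone in any dimension.

## 1. Introduction

Fix $d\ge 2$ and $\eta\in(0,1]$, and let $\Gamma=[0,1]^d$. Let $\phi:\mathbb R^d\to[0,1]$ be measurable with $\phi(u)=\phi(-u)$. The *soft random geometric graph* $G=G_n(\phi)$ has $n$ labelled vertices at independent uniform positions $X_1,\dots,X_n\in\Gamma$. Given the positions, each pair $\{i,j\}$ is an edge independently with probability $\phi(X_i-X_j)$. Let $N_0$ be the number of isolated vertices, and put
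$$
w(x)=n\int_\Gamma\phi(z-x)\,dz,\qquad I=I_n(\phi)=n\int_\Gamma e^{-w(x)}\,dx .
$$

Let $\mathcal F=\mathcal F_{d,\eta}$ be the class of such $\phi$ for which there are $p\in(0,1]$ and $r>0$ with
$$
\eta p\,\mathbf 1\{|u|<r\}\ \le\ \phi(u)\ \le\ p\min\big\{1,\ 3\eta^{-1}e^{-\eta(|u|/r)^\eta}\big\}\qquad(u\in\mathbb R^d),\tag{1}
$$
where $|\cdot|$ is the Euclidean norm.

**Theorem 1.** *As $n\to\infty$:*

1. *for each integer $k\ge0$, $\ \sup_{\phi\in\mathcal F}\big|\mathbb P(N_0=k)-e^{-I}I^k/k!\big|\to0$;*
2. *$\sup_{\phi\in\mathcal F}\mathbb P(N_0=0\text{ and }G\text{ is disconnected})\to0$.*

*Consequently $\sup_{\phi\in\mathcal F}\big|\mathbb P(G\text{ is connected})-e^{-I}\big|\to0$.*

### Previous results

Results of this kind are due to Erdős and Rényi [2] for constant $\phi$, and to Penrose [6, 7] when $\phi$ is the indicator of a ball. The uniform statement is the main theorem of Penrose [8, Theorems 2.1–2.3], for the following classes.

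- Part 1 is proved there for $\Phi_{d,\eta}$. This class consists of the $\phi$ that satisfy (1) with $p=\sup\phi$ and $r=\inf\{|u|:\phi(u)<\eta p\}$ and, if $d\ge3$, are nonincreasing functions of $|u|$.
- Part 2 is proved there for the subclass $\Phi^0_{d,\eta}$ of functions that also vanish for $|u|>r/\eta$.

Since $\Phi^0_{d,\eta}\subset\Phi_{d,\eta}\subset\mathcal F$, Theorem 1 contains these results in full.

Penrose [9] later proved Poisson limits on general spaces when $\sup\phi$ is bounded away from $1$, without treating connectivity. Mao and Anderson [5] studied connectivity for Poisson points in the square and rescalings of one fixed monotone radial function, whose support may be unbounded. Recent papers treat hard geometric graphs on spheres (Hu [3]) and percolation on powers of a cycle (Chakraborty, Luh and Singh [1]). I know of no proof of the full theorem of [8] other than the original one.

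### What is new

The main contribution is the proof. The argument in [8, Sections 3–6] uses Poissonization and de-Poissonization, the Chen–Stein method, and sprinkling. It also uses seven lemmas on spatially small components, geometric estimates from earlier papers, a Peierls argument, and the unicoherence of the cube. Here these are replaced by two lemmas.

- **A bounding-box estimate (Lemma 3).** We compare a cluster with a single isolated vertex placed at a corner of the cluster's bounding box. One inequality covers all dimensions, all parts of the boundary, and both tiny and moderate clusters. It excludes small components and also gives the Poisson limit.
- **A widespread component (Lemma 4).** We build one component from hyperplanes of well-populated cells, with no topology or contour counting. A union bound over sets of a fixed number of vertices then shows that there is at most one large component.

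The proof uses neither radial symmetry nor monotonicity, and allows unbounded support. So part 2 now covers, for example, the Rayleigh fading functions $p\,e^{-(|u|/r)^2}$, uniformly in $p$ and $r$ and in every dimension $d\ge2$. To my knowledge this generality is new. Section 5 deduces the hitting-radius theorem [8, Theorem 2.4] in a few lines. The explicit evaluation of the integral $I$ for $d=2$ in [8, Section 8] is a separate calculation, which we do not repeat.

Some ingredients appear elsewhere. The reduction to bounded $I$, a split according to the size of $p$, and the moment calculation for small $p$ follow [8]. Three regions attached to three extreme points, as in Lemma 3, are used by Hu [3] for hard graphs on the sphere, where there is no boundary. Tessellating into cells is standard. So is building a large component before exposing the edges at chosen vertices; see, for example, [1].

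We use three textbook facts (see [4] for the first two).

- If $Z$ is binomial, then $\mathbb P(Z\le \mathbb EZ/2)\le e^{-\mathbb EZ/8}$.
- If nonnegative integer variables $Z_n$ have factorial moments $\mathbb E(Z_n)_k\to\alpha^k$ for all $k\ge1$, then $Z_n$ converges in law to $\mathrm{Poisson}(\alpha)$.
- There are $K^{K-2}$ trees on $K$ labelled vertices.

## 2. Reduction and notation

We write *whp* for "with probability tending to one". Limits may be taken along any subsequence of the integers.

**Proposition 2.** *Suppose $\phi=\phi_n\in\mathcal F$ and $I\to\alpha\in(0,\infty)$. Then $N_0$ converges in law to $\mathrm{Poisson}(\alpha)$, and whp at most one component of $G$ has more than one vertex. In particular, $\mathbb P(G\text{ is connected})\to e^{-\alpha}$.*

*Proof of Theorem 1 from Proposition 2.* By passing to subsequences, it suffices to consider sequences $\phi=\phi_n\in\mathcal F$ with $I\to\alpha\in[0,\infty]$. The proposition covers $0<\alpha<\infty$. For the other two cases fix $\beta\in(0,\infty)$. Note that if $\phi\le\psi$, the graphs can be coupled so that $G_n(\phi)\subset G_n(\psi)$.

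Suppose $\alpha=0$. Since $I_n(0)=n$, by continuity there is, for large $n$, a $t\in(0,1)$ with $I_n(t\phi)=\beta$. As $t\phi\in\mathcal F$, we get $\liminf\mathbb P(G\text{ is connected})\ge e^{-\beta}$. Letting $\beta\to0$ shows that $G$ is connected whp, which gives both parts.

Suppose $\alpha=\infty$. Increase $\phi$ first through $t\phi$ for $1\le t\le1/p$, and then through $\max\{\phi(u)/p,\mathbf 1\{|u|<s\}\}$ for $0\le s\le\sqrt d$. These functions satisfy (1) with parameters $(tp,r)$ and $(1,\max\{r,s\})$ respectively. Along this path $I_n$ varies continuously and ends at $ne^{-n}$. So for large $n$ there is $\psi\in\mathcal F$ with $\psi\ge\phi$ and $I_n(\psi)=\beta$. Hence
$$
\limsup\mathbb P(N_0\le k)\le\mathbb P(\mathrm{Poisson}(\beta)\le k).
$$
Letting $\beta\to\infty$ gives $\mathbb P(N_0\le k)\to0$ for every $k$, and both parts follow. ∎

From here to the end of Section 4 we assume the hypotheses of Proposition 2 and take $n$ large. The letters $c,C$ denote positive constants that depend only on $d$ and $\eta$ and may change from line to line. We write $\|\cdot\|$ for the maximum norm, and all diameters refer to this norm.

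**Cells.** We may assume $r\le\sqrt d$. Otherwise set $\phi(u)=0$ for $|u|>\sqrt d$ and replace $r$ by $\sqrt d$, which preserves (1), $G$ and $I$. Partition $\Gamma$ into cubic *cells* of side $h=1/\lceil3\sqrt d/r\rceil$, and put $\nu=nh^d$. Then $r/(4\sqrt d)\le h\le r/(3\sqrt d)$, so
$$
\phi(u)\ge\eta p\quad\text{whenever }\|u\|\le2h.\tag{2}
$$
Integrating over the cell containing $x$ gives $w(x)\ge\eta p\nu$, and (1) gives $w(x)\le Cp\nu$. Thus $ne^{-Cp\nu}\le I\le ne^{-\eta p\nu}$. Since $I\to\alpha\in(0,\infty)$,
$$
c\log n\le p\nu\le C\log n,\qquad\sup_{x\in\Gamma} w(x)\le C\log n.\tag{3}
$$
In particular the number of cells is $n/\nu\le n$.

**Isolation probabilities.** Fix $k$. For $\mathbf x=(x_1,\dots,x_k)\in\Gamma^k$, let $\operatorname{box}(\mathbf x)$ be the smallest closed axis-parallel box containing these points. Define
$$
g_{\mathbf x}(z)=1-\prod_{i}\big(1-\phi(z-x_i)\big),\qquad q(\mathbf x)=\prod_{i<j}\big(1-\phi(x_i-x_j)\big),
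$$
$$
W(\mathbf x)=n\int_\Gamma g_{\mathbf x}(z)\,dz,\qquad W^\circ(\mathbf x)=n\int_{\Gamma\setminus\operatorname{box}(\mathbf x)}g_{\mathbf x}(z)\,dz .
$$
Then $W^\circ\le W\le\sum_iw(x_i)=O(\log n)$.

Condition on $k$ given vertices having positions $\mathbf x$. They span no edge with probability $q(\mathbf x)$. Independently, they have no edge to the other vertices with probability
$$
(1-W/n)^{n-k}=(1+o(1))e^{-W},
$$
uniformly in $\mathbf x$. In the same way, they have no neighbour outside $\operatorname{box}(\mathbf x)$ with probability $(1+o(1))e^{-W^\circ}$. In particular,
$$
\mathbb E(N_0)_k=(1+o(1))\,n^k\int_{\Gamma^k}q\,e^{-W}\,d\mathbf x.\tag{4}
$$

**Two cases.** By passing to subsequences, we may assume that one of the following holds for all $n$.

*Case 1: $p\le(\log n)^{-2}$.* Call a component *small* if it has fewer than $K$ vertices, where $K$ is a constant chosen in Section 4.

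*Case 2: $p>(\log n)^{-2}$.* Put $R=r(\log n)^{2/\eta}$ and $\ell=R\log n$. Call a component *small* if its diameter is at most $\ell$. By (3) we have $\nu\le C(\log n)^3$, so
$$
h\le R\le\ell\to0,\qquad \ell/h=n^{o(1)},\qquad n\ell^d=n^{o(1)}.\tag{5}
$$
By (1), $\phi(u)\le n^{-3}$ for $\|u\|>R$. Replacing these values by $0$ preserves (1), changes $G$ with probability at most $1/n$, and changes $I$ by a factor $1+o(1)$. So in Case 2 we assume that $\phi(u)=0$ for $\|u\|>R$.

A component that is not small is *large*. Section 3 proves the Poisson limit and shows that whp every small component is a single vertex. Section 4 shows that whp at most one component is large. Together these prove Proposition 2.

## 3. Isolated vertices and small components

### Case 1

By the Bonferroni inequalities and (3), for fixed $k$,
$$
0\le\sum_iw(x_i)-W(\mathbf x)\le\sum_{i<j}n\int_\Gamma\phi(z-x_i)\phi(z-x_j)\,dz\le Ck^2p\log n\to0 .
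$$
Hence $n^k\int e^{-W}=(1+o(1))I^k\to\alpha^k$. Also $0\le 1-q\le k^2p\to0$. So (4) gives $\mathbb E(N_0)_k\to\alpha^k$, which proves the Poisson limit.

A component with $k\ge2$ vertices spans an edge. So the expected number of such components is at most $(1+o(1))\,n^k\int(1-q)e^{-W}\to0$. Summing over $2\le k<K$ shows that whp every small component is a single vertex.

### Case 2

**Lemma 3.** *In Case 2, for every fixed $k\ge2$,*
$$
J_k:=n^k\int_{\{\mathbf x\in\Gamma^k:\ \operatorname{diam}\mathbf x\le\ell\}}e^{-W^\circ(\mathbf x)}\,d\mathbf x\longrightarrow0 .
$$

*Proof.* Reflecting a coordinate of the cube, and the same coordinate of $\phi$, preserves $I$ and all our assumptions. So it suffices to bound the part of the integral where the point $x_1$ lies in $[0,1/2]^d$. By (5), all $k$ points then lie in $[0,2/3]^d$, and $h\le R\le1/3$.

Write $\operatorname{box}(\mathbf x)=\prod_{i=1}^d[m_i,m_i']$, with lower corner $m=(m_1,\dots,m_d)\in\Gamma$. Let $s=\operatorname{diam}\mathbf x$ be its longest side. We claim that
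$$
W^\circ(\mathbf x)\ge w(m)+c\,\theta\log n,\qquad\text{where }\ \theta=\begin{cases}s/h&\text{if }p>1/2\text{ and }s\le h,\\ 1&\text{otherwise.}\end{cases}\tag{6}
$$

To simplify notation, suppose $s=m_1'-m_1$. Among the $k$ points choose $a,b,v$, not necessarily distinct, whose coordinates satisfy $a_1=m_1$, $b_1=m_1'$ and $v_2=m_2'$. The following are disjoint subsets of $\Gamma\setminus\operatorname{box}(\mathbf x)$:
$$
U_a=\{z\in\Gamma:z_1<m_1\},\qquad U_b=\{z\in\Gamma:z_1>m_1'\},
$$
$$
U_v=\{z\in\Gamma:m_1\le z_1\le m_1',\ z_2>m_2'\}.
$$
On these regions we bound $g_{\mathbf x}(z)$ below by $\phi(z-a)$, $\phi(z-b)$ and $\phi(z-v)$ respectively.

*The regions $U_a$ and $U_b$ supply $w(m)$.* Suppose $\|u\|\le R$ and $m+u\in\Gamma$. Every coordinate of $a$ and $b$ lies between the corresponding coordinate of $m$ and $2/3$. So $a+u$ and $b+u$ also lie in $\Gamma$. If $u_1<0$ then $a+u\in U_a$, and if $u_1>0$ then $b+u\in U_b$. Therefore
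$$
n\int_{U_a}\phi(z-a)\,dz+n\int_{U_b}\phi(z-b)\,dz\ \ge\ n\int\phi(u)\mathbf 1\{m+u\in\Gamma\}\,du=w(m).
$$

*The region $U_v$ supplies a gain.* Choose an interval $H\subset[m_1,m_1']$ of length $\min\{s,h\}$ containing $v_1$. The box $H\times\prod_{i=2}^d(v_i,v_i+h)$ lies in $U_v$, and on it $\phi(z-v)\ge\eta p$ by (2). So $U_v$ contributes at least $\eta p\nu\min\{s/h,1\}$. By (3), this proves (6) unless $p\le1/2$ and $s\le h$.

In that remaining case, consider the cube $b+(0,h)^d\subset U_b$. Its points satisfy $\|z-a\|\le2h$, so on it we have the better bound
$$
g_{\mathbf x}(z)\ge\phi(z-b)+\big(1-\phi(z-b)\big)\phi(z-a)\ge\phi(z-b)+\eta p/2 .
$$
This gains $\eta p\nu/2\ge c\log n$, and (6) is proved.

Now change variables to $x_1$ and $\mathbf y=(x_2-x_1,\dots,x_k-x_1)\in\mathbb R^{d(k-1)}$. Both $s$ and $m-x_1$ depend only on $\mathbf y$, and $\|\mathbf y\|\le s\le\ell$. For fixed $\mathbf y$, the corner $m$ is a translate of $x_1$ that stays in $\Gamma$, so the integral of $ne^{-w(m)}$ over $x_1$ is at most $I$. By (6), our part of $J_k$ is at most
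$$
I\,\big(n(2\ell)^d\big)^{k-1}n^{-c}\ +\ \mathbf 1\{p>1/2\}\,I\,n^{k-1}\int_{\mathbb R^{d(k-1)}}e^{-c\|\mathbf y\|(\log n)/h}\,d\mathbf y .
$$
The first term tends to zero by (5). By scaling, the second is $O\big((\nu/(\log n)^d)^{k-1}\big)$. It is present only when $p>1/2$, and then $\nu\le C\log n$ by (3). Since $d\ge2$, it also tends to zero. ∎

**Small components.** Suppose a small component has at least two vertices. Almost surely their positions are distinct. Choose vertices attaining the minimum and maximum of each coordinate. This gives between $2$ and $2d$ vertices with the same bounding box as the component. All their neighbours belong to the component, and so lie in that box. Hence such a component exists with probability at most
$$
(1+o(1))\sum_{k=2}^{2d}J_k\to0 .
$$

**The Poisson limit.** We compare (4) with $I^k=n^k\int e^{-\sum_i w(x_i)}\,d\mathbf x$. Given $\mathbf x$, partition $\{1,\dots,k\}$ into *groups*, namely the components of the graph that joins $i$ and $j$ when $\|x_i-x_j\|\le2R$. Each group has diameter at most $2kR\le\ell$. No point is within distance $R$ of two groups, so $W(\mathbf x)$ is the sum of the values of $W$ on the groups.

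If all groups are singletons, the integrands $qe^{-W}$ and $e^{-\sum_i w(x_i)}$ are equal. Otherwise both lie in $[0,e^{-W}]$. Using $W\ge W^\circ$ and setting $J_1=I$, we obtain
$$
\Big|\,n^k\int_{\Gamma^k}q\,e^{-W}\,d\mathbf x-I^k\Big|\le\sum_\pi\prod_{P\in\pi}J_{|P|},
$$
where $\pi$ runs over the partitions of $\{1,\dots,k\}$ that have a part of size at least two. By Lemma 3 the right side tends to zero. Thus $\mathbb E(N_0)_k\to\alpha^k$, which proves the Poisson limit.

## 4. At most one large component

Two cells are *adjacent* if they share a face. In Case 2, a *block* is any cube in $\Gamma$ made of $L^d$ cells, where $L=\lceil\ell/h\rceil+1$. We have $L\to\infty$, and by (5), $L=n^{o(1)}$ and $Lh\to0$. Every subset of $\Gamma$ of diameter at most $\ell$ lies in a block.

**Lemma 4.** *There is a constant $D=D(d,\eta)$ with the following property. Let $G'$ be the subgraph of $G$ induced by a fixed set of at least $n/2$ labels. With probability $1-O(n^{-3})$, uniformly in this set, some component of $G'$ has at least $\nu/12$ vertices*

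- *in every cell, in Case 1;*
- *in each of all but at most $D$ cells of every block, in Case 2.*

*Proof.* Put $N=\lceil\nu/4\rceil$. Call a cell *full* if it contains at least $N$ vertices of $G'$, and *sparse* otherwise. The number of vertices of $G'$ in $j$ given cells is binomial with mean at least $j\nu/2$. So these cells are all sparse with probability at most $e^{-j\nu/16}$. By (3) we can fix a constant $j$ with $j\nu/16\ge5\log n$. Set $D=j^d$.

*Step 1: a connected set $\Sigma$ of full cells.* In Case 1, (3) gives $\nu\ge c(\log n)^3$. So with probability $1-O(n^{-3})$ all cells are full, and we let $\Sigma$ consist of all cells.

In Case 2, the probability that some block contains $j$ sparse cells is at most $nL^{dj}n^{-5}=O(n^{-3})$. Suppose no block does. A *layer* of a block is the set of its $L^{d-1}$ cells with a prescribed value of one coordinate. The *core* of the block is the union of its layers that contain no sparse cell.

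Since $L>j$, the core includes a layer perpendicular to each of the $d\ge2$ axes. Each layer is connected, and any two nonparallel layers meet. Hence the core is connected.

If a cell of the block is outside the core, then each of its $d$ coordinates agrees with the corresponding coordinate of some sparse cell of the block. Hence the core omits at most $j^d=D$ cells.

Two blocks that differ by a shift of one cell share $(L-1)L^{d-1}>2D$ cells, so their cores meet. Any two blocks are linked by such shifts. Therefore the union $\Sigma$ of all cores is a connected set of full cells that omits at most $D$ cells of each block.

*Step 2: one component along $\Sigma$.* Condition on the positions, and mark $N$ vertices of $G'$ in each full cell. Consider disjoint sets $V,V'$, each consisting of at least $N/3$ marked vertices from one cell, where the two cells are equal or adjacent. There are at most $(2d+1)n4^N$ such pairs. By (2), the probability that some pair has no edge between $V$ and $V'$ is at most
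$$
(2d+1)\,n\,4^Ne^{-\eta pN^2/9}=O(n^{-3}),
$$
because $N\ge pN\ge c\log n$. Suppose every such pair is joined by an edge.

Say that a component of $G'$ *owns* a full cell if it contains at least $N/3$ of the cell's marked vertices. Every full cell has an owner. Otherwise, adding components one at a time would give a union of components containing between $N/3$ and $2N/3$ of the cell's marked vertices, with no edge to the remaining ones.

Owners of equal or adjacent cells are joined by an edge, so they coincide. Thus one component owns every cell of $\Sigma$. Since $N/3\ge\nu/12$, the lemma follows. ∎

By (3), we can fix an integer constant $K>D$ with
$$
(K-D)\,\eta p\nu/12\ge3\log n.\tag{7}
$$
Call a set of $K$ vertices a *seed* if

- in Case 1, it induces a connected subgraph;
- in Case 2, it has diameter at most $\ell$ and its vertices lie in $K$ different cells.

**Every large component contains a seed.** This is clear in Case 1. In Case 2, every edge has length at most $R$ in the maximum norm. So a connected set of vertices that meets at most $K$ cells has diameter at most $K(h+R)\le\ell$. A large component therefore meets more than $K$ cells. Grow a connected subset of it, one vertex at a time, until it meets exactly $K$ cells. Keeping one vertex in each of these cells gives a seed.

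**Seeds are few.** A fixed set of $K$ labels is a seed with probability at most $n^{1-K+o(1)}$. In Case 1, sum over spanning trees and integrate out one leaf at a time using (3). This gives the bound $K^{K-2}(C\log n/n)^{K-1}$. In Case 2 the probability is at most $(2\ell)^{d(K-1)}$, and (5) applies.

**Two seeds are very likely to be joined.** Fix disjoint sets $S,T$ of $K$ labels. The events that they are seeds are independent. Condition on the positions of the vertices of $S\cup T$ and on the edges among them, and suppose both sets are seeds.

The graph $G'$ on the other $n-2K$ vertices is independent of this information. Expose it. Except with probability $O(n^{-3})$, it has a component $\mathcal C$ as in Lemma 4. Then at least $K-D$ vertices of $S$ each share a cell with at least $\nu/12$ vertices of $\mathcal C$.

Now expose the edges between $S\cup T$ and $G'$. By (2) and (7), the probability that $S$ has no edge to $\mathcal C$ is at most
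$$
(1-\eta p)^{(K-D)\nu/12}\le n^{-3}.
$$
The same holds for $T$. So the conditional probability that no path joins $S$ to $T$ is $O(n^{-3})$.

If $G$ has two large components, then it has two disjoint seeds that are not joined by a path. By a union bound over $S$ and $T$, this has probability at most
$$
n^{2K}\cdot n^{2(1-K)+o(1)}\cdot O(n^{-3})=n^{-1+o(1)}\to0 .
$$
This completes the proof of Proposition 2, and hence of Theorem 1. ∎

## 5. The hitting radius

Keep each pair of the $n$ points independently with probability $p=p_n$. Let $G_r$ be the graph whose edges are the kept pairs of Euclidean length at most $r$. Its connection function is $p\mathbf 1\{|u|\le r\}\in\mathcal F_{d,1}$. Let $\sigma$ be the least $r$ for which $G_r$ has no isolated vertex, and let $\tau\ge\sigma$ be the least $r$ for which it is connected. Each is $\infty$ if there is no such $r$.

The following is [8, Theorem 2.4], where it is proved under the stronger assumption $np/\log n\to\infty$.

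**Corollary 5.** *If $np-\log n\to\infty$, then $\sigma=\tau<\infty$ whp.*

*Proof.* As $r$ increases from $0$ to $\sqrt d$, the integral $I$ decreases continuously from $n$ to $ne^{-np}=o(1)$. Fix $\beta>1$, and choose radii $r<r'$ at which $I$ equals $\beta$ and $1/\beta$ respectively. Applying (3) to both gives $r'=O(r)$. By Proposition 2, with probability $e^{-1/\beta}-e^{-\beta}+o(1)$ we have $r<\sigma\le r'$ and $G_r$ has at most one component with more than one vertex.

The expected number of pairs of isolated vertices of $G_r$ that are adjacent in $G_{r'}$ is at most
$$
(1+o(1))\,p\,n^2\int_{\{\mathbf x\in\Gamma^2:\ |x_1-x_2|\le r'\}}e^{-W(\mathbf x)}\,d\mathbf x,
$$
where $W$ refers to $G_r$. In Case 1 this is $O(p)=o(1)$ by Section 3. In Case 2 it is $O(J_2)=o(1)$, since $r'\le\ell$. So whp there is no such pair.

When all these events hold, every isolated vertex of $G_r$ has a neighbour in $G_\sigma$, and that neighbour lies in the unique nontrivial component of $G_r$. Hence $G_\sigma$ is connected. Letting $\beta\to\infty$ finishes the proof. ∎
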